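# Transitive colourings between ADS and CAC: a collapse and an infinite hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Towsner proved that closure of well-quasi-orders under products lies strictly between ADS and CAC, even in the presence of weak König's lemma. We show that it is the first term of an infinite strictly decreasing sequence of principles between CAC and ADS, again in the presence of weak König's lemma. This determines all implications among the statements "given $m$ well-quasi-orders, every sequence has a pair that is good for $t$ of them". We also answer a question of Hirschfeldt and Shore that Towsner left open: for every $k\ge2$, Ramsey's theorem for transitive $k$-colourings is equivalent to ADS.

## 1. Introduction

A *colouring* of a linearly ordered set assigns a natural number $c(x,y)$ to each pair $x<y$. A colour $l$ is *transitive* if $c(x,y)=c(y,z)=l$ implies $c(x,z)=l$. A set *omits* $l$ if none of its pairs has colour $l$. A colouring of $\mathbb N$ is *stable* if $\lim_y c(x,y)$ exists for every $x$. We write $[n]=\{1,\dots,n\}$.

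ADS, CAC and WKL are the ascending/descending sequence principle, the chain/antichain principle and weak König's lemma. We also consider the following statements about colourings of $\mathbb N$.

- $\mathsf{trRT}^2_k$: every $k$-colouring with all colours transitive has an infinite homogeneous set.
- $\mathsf{psRT}^2_k$: for every $k$-colouring $c$ there are $x_0<x_1<\cdots$ with $c(x_j,x_{j+1})$ constant [MYY].
- $\mathsf{OT}_m$, for $m\ge2$ ("omit a transitive colour"): if a colouring has values in $\{0,\dots,m\}$ and the colours $1,\dots,m$ are transitive, then some infinite set omits one of $1,\dots,m$.

The principle $\mathsf{psRT}^2_k$ implies $\mathsf{trRT}^2_k$. It is equivalent to the Podelski–Rybalchenko termination theorem for $k$ relations [SY]. The principle $\mathsf{OT}_2$ is Towsner's $\mathsf{ProdWQO}$, the closure of well-quasi-orders under products.

All our separations are witnessed by Turing ideals, that is, by $\omega$-models of $\mathsf{RCA}_0$.

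### Previous results

Hirschfeldt and Shore [HS] proved that ADS is equivalent to $\mathsf{trRT}^2_2$, and that CAC is equivalent to Ramsey's theorem for 2-colourings in which colour 1 is transitive. They asked whether the hierarchy $\mathsf{trRT}^2_k$ is strict.

Cholak, Marcone and Solomon [CMS] showed that CAC implies $\mathsf{ProdWQO}$. Lerman, Solomon and Towsner [LST] separated ADS from CAC. Patey [P] extended this separation to all the $\mathsf{psRT}^2_k$, without WKL.

The strongest separations in this interval that I know of are Towsner's [T]; see also the survey [M].

1. $\mathsf{WKL}+\mathsf{CAC}$ does not imply the stable thin set theorem for pairs.
2. $\mathsf{WKL}+\mathsf{OT}_2$ does not imply stable CAC.
3. WKL together with all the $\mathsf{trRT}^2_k$ does not imply stable $\mathsf{OT}_2$.

Towsner restates the Hirschfeldt–Shore question as open.

### New results

**Theorem A.** *For every $k\ge2$, $\mathsf{RCA}_0\vdash\mathsf{ADS}\leftrightarrow\mathsf{trRT}^2_k$.*

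For $n\in\mathbb N$, an *$n$-colouring* is a colouring in which the colours in $[n]$ are transitive. An *$\infty$-colouring* has all nonzero colours transitive. An *$n$-pattern* is a nonempty finite linear order with an $n$-colouring. A *copy* of a pattern is its image under a map preserving the order and the colours.

**Theorem B.** *For every $n\in\mathbb N\cup\{\infty\}$ there are a computable stable $n$-colouring $c$ of $\mathbb N$ and a Turing ideal $\mathcal I_n$ such that:*

- *(a) every infinite set in $\mathcal I_n$, coloured by $c$, contains a copy of every $n$-pattern;*
- *(b) $\mathcal I_n$ satisfies WKL and $\mathsf{psRT}^2_k$ for all $k$;*
- *(c) $\mathcal I_0$ satisfies CAC, and $\mathcal I_n$ satisfies $\mathsf{OT}_{n+1}$ for $1\le n<\infty$.*

The cases $n=0,1,2$ contain Towsner's three separations. The main new content is (c) for $n\ge2$. It is optimal, since (a) makes $\mathsf{OT}_n$ fail in $\mathcal I_n$.

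**Corollary C.** *In the chain*
$$\mathsf{CAC}\ \Rightarrow\ \mathsf{ProdWQO}\ \Rightarrow\ \mathsf{ADS}+\mathsf{OT}_3\ \Rightarrow\ \mathsf{ADS}+\mathsf{OT}_4\ \Rightarrow\ \cdots\ \Rightarrow\ \mathsf{ADS}$$
*no implication reverses, even in the presence of WKL and all the $\mathsf{psRT}^2_k$.*

ADS is included explicitly because $\mathsf{OT}_4$ follows from the thin set theorem for pairs and four colours, which does not imply ADS [LP].

A pair $x<y$ is *good* for a sequence $(a_x)$ and a quasi-order $\le'$ if $a_x\le'a_y$. A quasi-order is a *well-quasi-order* if every infinite sequence has a good pair. For $2\le t\le m$, let $\mathsf{WQO}(m,t)$ be the following statement: given $m$ well-quasi-orders on the same set, every infinite sequence has a pair that is good for at least $t$ of them.

**Corollary D.** *In Turing ideals, $\mathsf{WQO}(m,t)$ is equivalent to $\mathsf{OT}_{\lceil m/(t-1)\rceil}$. Hence $\mathsf{WQO}(m,t)$ implies $\mathsf{WQO}(m',t')$ if and only if*
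$$\lceil m/(t-1)\rceil\le\lceil m'/(t'-1)\rceil .$$
*The same criterion holds in the presence of WKL and all the $\mathsf{psRT}^2_k$.*

The extreme cases of Theorem B give two further facts. By the case $n=0$, $\mathsf{CAC}+\mathsf{WKL}$ implies none of the pattern-avoidance principles $\mathsf{RT}^2_2(p)$ of [MP]. By the case $n=\infty$, Theorem A has no analogue for infinitely many transitive colours, even if we add WKL and ask only to omit one colour.

### Method and credit

We use the iterated forcing scheme of [LST]. Our invariant is a linear form of Towsner's requirements, related to the variants of hyperimmunity in [P] and [LP]. Lemmas 5 and 7 follow Towsner's corresponding arguments. The compactness argument on partitions in Section 5 goes back to Seetapun [SS].

The new ingredient is a reduction of the forcing to finite Ramsey statements. We derive these from the Ramsey theorem for partial orders.

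## 2. Proof of Theorem A

Clearly $\mathsf{trRT}^2_k$ implies $\mathsf{trRT}^2_2$, and hence ADS. We prove $\mathsf{ADS}\to\mathsf{trRT}^2_k$ by external induction on $k$, the case $k=1$ being trivial. As in the proof in [HS] that ADS implies the cohesive principle, we use lexicographic orders.

Let $c$ have colours $0,\dots,k-1$, all transitive. For $l<k$ and $u\in\mathbb N$, define a binary string $\sigma^l_u$ of length $u$ by
$$\sigma_u^l(x)=1\iff c(x,u)=l .$$
Put $u<_lv$ if $\sigma^l_u$ precedes $\sigma^l_v$ lexicographically, where a string precedes its proper extensions. This is a linear order on $\mathbb N$.

If $u<v$ and $c(u,v)=l$, then transitivity gives $\sigma^l_u(x)\le\sigma^l_v(x)$ for all $x<u$. Thus
$$u<v\ \text{ and }\ c(u,v)=l\quad\Longrightarrow\quad u<_lv. \tag{1}$$

Apply ADS $k$ times to get an infinite set $H$ on which each $<_l$ agrees with $<$ or with $>$.

Suppose some $<_l$ agrees with $>$ on $H$. Then $H$ omits $l$ by (1), and the induction hypothesis applies to $H$.

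Suppose instead that every $<_l$ agrees with $<$ on $H$. Let $u<v$ be in $H$. We claim that $c(x,u)=c(x,v)$ for all $x<u$. Otherwise take the least counterexample $x$, and put $l=c(x,u)$. The strings $\sigma^l_u$ and $\sigma^l_v$ agree below $x$, while $\sigma_u^l(x)=1$ and $\sigma_v^l(x)=0$. So $v<_lu$, a contradiction.

Therefore, for $x\in H$, the value $c(x,y)$ is the same for all $y\in H$ above $x$. It can be computed from the next element of $H$. The pigeonhole principle for $k$ colours, which is provable in $\mathsf{RCA}_0$, now gives an infinite homogeneous set. ∎

## 3. Finite combinatorics

An *ordered poset* is a finite partial order together with a linear extension. Ordered posets form a Ramsey class (Nešetřil–Rödl [NR]; see also Paoli–Trotter–Walker [PTW]). Applying this theorem once for each isomorphism type gives the form we need.

**Fact.** *For every ordered poset $D$ and all $e,r$ there is an ordered poset $C$ with the following property. For every map from the $e$-element subsets of $C$ to a set of size $r$, there is a copy of $D$ in $C$ on which the value of a subset depends only on its isomorphism type as an ordered poset.*

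In this section $n$ is finite, and "pattern" means $n$-pattern. We write $P(x,y)$ for the colour of a pair in a pattern $P$. For $l\in[n]$, write $x\preceq_ly$ if $x=y$, or if $x<y$ and $P(x,y)=l$. For $u<v$ put
$$W(u,v)=\{(l,l')\in[n]\times[n]:\ l\ne l'\text{ and }\exists a\in P\ (a\preceq_lu\ \wedge\ a\preceq_{l'}v)\}.$$
The *type* of the pair $u<v$ in $P$ is $(P(u,v),W(u,v))$.

If $P(u,v)=h\in[n]$, then for all $l\in[n]\setminus\{h\}$,
$$(l,h)\in W(u,v)\qquad\text{and}\qquad(h,l)\notin W(u,v). \tag{2}$$
For the first assertion take $a=u$. For the second, $a\preceq_hu$ implies $a<v$ and $P(a,v)=h$.

**Lemma 1.** *Let $P$ be a pattern with colours at most $d$, where $d\ge n$, and let $r\ge1$. There is a pattern $Q$ with colours at most $d$ with the following property. For every map $\chi$ from the pairs of $Q$ to a set of size $r$, there is a copy of $P$ on which $\chi$ depends only on the type of the pair in $P$.*

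*Proof.* Define a poset $(D,\trianglelefteq)$ with elements $x^-_l,x^+_l$ for $x\in P$ and $0\le l\le d$. Apart from equalities, its relations are the following.

- For $l\in[n]$: $x^+_l\trianglelefteq y^+_l$ and $y^-_l\trianglelefteq x^-_l$ whenever $x\preceq_ly$.
- For distinct $l,l'\in[n]$: $x^-_l\trianglelefteq y^+_{l'}$ whenever some $a\in P$ has $a\preceq_lx$ and $a\preceq_{l'}y$.
- For $l\notin[n]$: $x^-_l\trianglelefteq y^+_l$ whenever $x<y$ and $P(x,y)=l$.

This relation is transitive because each $\preceq_l$ is. Write $x^\pm$ for the block $(x^\pm_0,\dots,x^\pm_d)$. List the blocks $x^-$ in decreasing order of $x$, and then the blocks $x^+$ in increasing order of $x$. This is a linear extension, so $D$ is an ordered poset. For $u<v$, the ordered poset induced on $v^-,u^-,u^+,v^+$ is determined by the type of $(u,v)$.

Take $C$ from the Fact, with $e=4(d+1)$. The vertices of $Q$ are all tuples $x=(x_l^-,x_l^+)_{l\le d}$ of elements of $C$ such that
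$$x^-_l\trianglelefteq x^+_{l'}\quad\text{for all distinct }l,l'\in[n].$$
Order them by the position of $x_0^+$ in the linear order of $C$, breaking ties arbitrarily. Give a pair $x<y$ the colour $l\in[n]$ if
$$y^-_l\trianglelefteq x^-_l,\qquad x^+_l\trianglelefteq y^+_l,\qquad x^-_l\not\trianglelefteq y^+_{l'}\ \text{ for all }l'\in[n]\setminus\{l\}. \tag{3}$$
If there is no such $l$, use the least $l\in\{0,\dots,d\}\setminus[n]$ with $x_l^-\trianglelefteq y_l^+$, or $0$ if there is none.

Two colours $l\ne l'$ cannot both satisfy (3), since then $x^-_l\trianglelefteq x^+_{l'}\trianglelefteq y^+_{l'}$.

Suppose (3) holds for $(x,y)$ and $(y,z)$ with the same $l$. Its first two clauses clearly hold for $(x,z)$. So does the third, since $x^-_l\trianglelefteq z^+_{l'}$ would give $y^-_l\trianglelefteq z^+_{l'}$. Thus $Q$ is a pattern.

Each copy of $D$ in $C$ yields a copy of $P$ in $Q$. Indeed, if $P(u,v)=l\in[n]$, then (3) holds for the corresponding tuples, its last clause by (2). Conversely, the second clause of (3) implies $P(u,v)=l$. The order and the remaining colours are preserved by construction.

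Now let $\chi$ be given. List each $e$-element subset of $C$ increasingly and read it as four blocks $y^-,x^-,x^+,y^+$. Give it the value $\chi(x,y)$ if $x,y\in Q$, and an arbitrary value otherwise. The copy of $D$ supplied by the Fact yields the required copy of $P$. ∎

We single out the types
$$\mu_0=(0,\varnothing),\qquad \mu_h=\bigl(h,\{(l,h):l\in[n]\setminus\{h\}\}\bigr)\quad(h\in[n]).$$
To *pad* a pattern, insert between each two consecutive vertices a new vertex, joined to all other vertices in colour $0$. This leaves the types of old pairs unchanged. Every consecutive pair of the padded pattern has type $\mu_0$.

**Lemma 2.** *For every pattern $P$ and every $k\ge1$ there is a pattern $Q$ with the following property. Whenever the order of $Q$ is a union of $k$ transitive relations, some copy of $P$ is a chain for one of them. This also holds for $n=\infty$.*

*Proof.* Apply Lemma 1 to the padded pattern, with $\chi(a,b)$ the index of a relation containing $(a,b)$. In the resulting copy all consecutive pairs lie in the same relation, so the copy is a chain for it.

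For $n=\infty$, choose $d$ bounding the colours of $P$ and argue with $n=d$. The resulting $Q$ has colours at most $d$, so it is an $\infty$-pattern. ∎

The next lemma is the source of the threshold $n+1$ in Theorem B.

**Lemma 3.** *For every pattern $P$ there is a pattern $Q$ with the following property. If $\sqsubset_1,\dots,\sqsubset_{n+1}$ are transitive subrelations of the strict order of $Q$, then some copy $\pi$ of $P$ satisfies one of these conditions:*

- *(i) $\pi$ is an antichain for some $\sqsubset_i$;*
- *(ii) $n=0$ and $\pi$ is a chain for $\sqsubset_1$;*
- *(iii) there are $z\in Q$ and $i\ne i'$ such that $a\sqsubset_iz$ and $a\sqsubset_{i'}z$ for all $a\in\pi$.*

*Proof.* Add vertices $z_1,\dots,z_n$ after $P$. Join $z_h$ to all of $P$ in colour $h$, and join the $z_h$ to each other in colour $0$. Pad the result to get a pattern $P'$. Pairs from $P$ keep their types, and $(x,z_h)$ has type $\mu_h$ for every $x\in P$.

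For each type $\tau=(h,W)$ occurring in $P$ we build a pattern $B_\tau$. Put $\bar h=h$ if $h\in[n]$, and $\bar h=0$ otherwise.

- Take vertices $v_0<v_1<v_2$. Give $(v_0,v_1)$ and $(v_1,v_2)$ colour $h$, and give $(v_0,v_2)$ colour $\bar h$.
- For each $s\in\{0,1\}$ and each $(l,l')\in W$ with $l,l'\ne h$, add a new vertex before $v_0$. Join it to $v_s$ in colour $l$ and to $v_{s+1}$ in colour $l'$.
- Give all remaining pairs colour $0$.

The only possible increasing path of two edges in a single colour from $[n]$ is $v_0,v_1,v_2$. Hence $B_\tau$ is a pattern. By construction and (2), the pairs $(v_0,v_1)$ and $(v_1,v_2)$ have type $\tau$. No added vertex is joined to both $v_0$ and $v_2$ in nonzero colours, so $(v_0,v_2)$ has type $\mu_{\bar h}$.

Let $P^*$ consist of $P'$ and all the $B_\tau$, placed one after another with colour $0$ between different pieces. Types within each piece are unchanged. Take $Q$ from Lemma 1 for $P^*$ and $r=2^{n+1}$.

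Given the relations $\sqsubset_i$, put $\chi(a,b)=\{i:a\sqsubset_ib\}$. Fix a copy of $P^*$ on which $\chi$ depends only on the type, and let $\pi$ be the copy of $P$ in its piece $P'$. Suppose (i) fails, and fix $i$.

Then $\sqsubset_i$ holds on the pairs of some type $\tau=(h,W)$ occurring in $P$. By transitivity on $B_\tau$, it holds on the pairs of type $\mu_{\bar h}$. If $\bar h=0$, the whole copy of $P'$ is a $\sqsubset_i$-chain. If $\bar h\ne0$, then $a\sqsubset_iz_{\bar h}$ for all $a\in\pi$.

For $n=0$ this gives (ii). For $n\ge1$, in either case some $z_l$ is a $\sqsubset_i$-upper bound of $\pi$. There are $n+1$ relations and only $n$ vertices $z_l$, so (iii) holds. ∎

**Lemma 4.** *For every pattern $P_0$ and every $m\ge1$ there is a pattern $P$ such that every map $P\to[m]$ is constant on a copy of $P_0$.*

*Proof.* For $m=1$ take $P_0$. Suppose $P$ works for $m$. Replace each vertex of $P_0$ by an interval that is a copy of $P$, and colour pairs from different intervals as in $P_0$. The result is a pattern. Given a map to $[m+1]$, either some interval misses the value $m+1$, or choosing a vertex of value $m+1$ in each interval gives a copy of $P_0$. ∎

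## 4. Generic limits

Fix $n\in\mathbb N\cup\{\infty\}$. A *test* is a pair $(p,\Gamma)$, where $p$ is an $n$-pattern on $\{0,\dots,r\}$ and $\Gamma$ is a partial function from finite sequences of numbers to numbers. A function $A:\mathbb N\to\mathbb N$ *passes* the test if there are $j\le r$ and $t_0,\dots,t_j$ such that:

- for each $a<j$, $\Gamma(t_0,\dots,t_a)$ is defined, and $A$ has constant value $p(a,j)$ on the interval $(t_a,\Gamma(t_0,\dots,t_a)]$;
- either $j=r$ or $\Gamma(t_0,\dots,t_j)$ is undefined.

We call $A$ *generic over $X$* if it passes every test in which $\Gamma$ is partial $X$-computable.

**Lemma 5.** *There is a computable stable $n$-colouring $c$ whose limit $A(x)=\lim_yc(x,y)$ is generic over $\varnothing$.*

*Proof.* Effectively list the tests $(p_e,\Gamma_e)$ with $\Gamma_e$ partial computable, where $p_e$ has domain $\{0,\dots,r_e\}$. At the start of stage $s$, each $e<s$ holds a list $t_0<\dots<t_j<s$ with $j\le r_e$. Its *intervals* are $(t_a,t_{a+1}]$ for $a<j$. Stage $s$ has three steps.

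1. For $x<s$, put $c(x,s)=p_e(a,j)$ if $x$ lies in the interval $(t_a,t_{a+1}]$ of some $e$ whose list is $t_0,\dots,t_j$. Otherwise put $c(x,s)=0$.
2. Find the least $e<s$, if any, such that $j<r_e$ and $\Gamma_e(t_0,\dots,t_j)$ halts within $s$ steps with value at most $s$. Append $s$ to its list, and reset the list of each $e'$ with $e<e'<s$ to $(s)$.
3. Give $e=s$ the list $(s)$.

If $e<e'$, the intervals of $e$ lie below those of $e'$, so step 1 is well defined. By induction on $e$, each list changes only finitely often. A number $x$ can lie only in intervals of indices $e<x$, so $c$ is stable. The final list of $e$ witnesses that $A$ passes $(p_e,\Gamma_e)$.

It remains to check transitivity. Suppose $x<y<z$ and $c(x,y)=c(y,z)=l$, where $l$ is required to be transitive. Since $l\ne0$, at the start of stage $z$ some $e$ has a list $t_0,\dots,t_j$ with $y\in(t_a,t_{a+1}]$ and $p_e(a,j)=l$. At the start of stage $y$, its list was $t_0,\dots,t_a$. There are three cases.

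- If $x>t_a$, then $c(x,z)=p_e(a,j)=l$.
- If $x\in(t_b,t_{b+1}]$ with $b<a$, then $p_e(b,a)=c(x,y)=l$. Hence $c(x,z)=p_e(b,j)=l$.
- If $x\le t_0$, its colour at stages $y$ and $z$ is determined by the lists of the indices below $e$. These have not changed since stage $t_0$, so $c(x,z)=c(x,y)=l$. ∎

Fix such $c$ and $A$ from now on.

**Lemma 6.** *If $A$ is generic over $X$, every infinite $H\le_TX$ contains a copy of every $n$-pattern.*

*Proof.* Let $p$ be a pattern on $\{0,\dots,r\}$. For $j\le r$, define $x_j=\Gamma(t_0,\dots,t_j)$ recursively. It is the least element of $H$ above $t_j,x_0,\dots,x_{j-1}$ with $c(x_a,x_j)=p(a,j)$ for all $a<j$, if there is one.

Let $j,t_0,\dots,t_j$ witness that $A$ passes $(p,\Gamma)$. Then $A(x_a)=p(a,j)$ for $a<j$, so $x_j$ exists by stability. Hence $j=r$, and $x_0,\dots,x_r$ is a copy of $p$. ∎

**Lemma 7.** *If $A$ is generic over $X$, every nonempty $\Pi^0_1(X)$ class in $2^{\mathbb N}$ has a member $G$ such that $A$ is generic over $X\oplus G$.*

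*Proof.* Let $\mathcal U$ be such a class, $p$ a pattern on $\{0,\dots,r\}$, and $\Gamma$ a Turing functional. By compactness there is a partial $X$-computable $\Delta$ with the following property: $\Delta(\vec t\,)$ is defined exactly when $\Gamma^{X\oplus G}(\vec t\,)$ is defined for all $G\in\mathcal U$, and it then bounds all these values.

Let $j,t_0,\dots,t_j$ witness that $A$ passes $(p,\Delta)$. If $j=r$, put $\mathcal U'=\mathcal U$. Otherwise put
$$\mathcal U'=\{G\in\mathcal U:\Gamma^{X\oplus G}(t_0,\dots,t_j)\text{ is undefined}\}.$$
Then $\mathcal U'$ is a nonempty $\Pi_1^0(X)$ class, and $A$ passes $(p,\Gamma^{X\oplus G})$ for all $G\in\mathcal U'$. Treat all pairs $(p,\Gamma)$ in turn, and take $G$ in the intersection of the resulting classes. ∎

## 5. Preserving genericity

Given subrelations $(C_i)_{i\in I}$ of $<$, an *$i$-clique* is a set all of whose increasing pairs lie in $C_i$. For sets $F$ and $R$, we write $F<R$ if every element of $F$ is below every element of $R$.

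**Proposition 8.** *Let $A$ be generic over $X$. Let $(C_i)_{i\in I}$ be a finite family of $X$-computable subrelations of $<$ of one of the following kinds.*

- *(P) Each $C_i$ is transitive, and their union is $<$.*
- *(O) $1\le n<\infty$, $I=[n+1]$ and $C_i=\{(x,y):g(x,y)\ne i\}$.*
- *(C) $n=0$, $I=\{1,*\}$, $C_1=\{(x,y):g(x,y)\ne1\}$ and $C_*=\{(x,y):g(x,y)=1\}$.*

*In (O) and (C), $g$ is an $X$-computable colouring with values in $\{0,\dots,n+1\}$ whose nonzero colours are transitive.*

*Then for some $i\in I$ there is an infinite $i$-clique $G$ such that $A$ is generic over $X\oplus G$.*

The proof has five steps. Steps 2–4 are identical for the three kinds.

### Step 1. The forcing

By iterating Lemma 7, fix a Turing ideal $\mathcal M\ni X$ that satisfies WKL and such that $A$ is generic over each of its members. We may assume:

> (†) For each $i\in I$, every infinite set in $\mathcal M$ contains a pair from $C_i$.

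Indeed, suppose an infinite $H\in\mathcal M$ has no pair from $C_i$. For kinds (O) and (C), $H$ is a clique for another index, and we are done. For kind (P), the other relations cover all pairs of $H$. We then finish by induction on $|I|$, working on $H$ over $X\oplus H$. For $|I|=1$, (†) is automatic.

A *condition* is a pair $((F_i)_{i\in I},R)$ such that $R\in\mathcal M$ is infinite, each $F_i<R$ is finite, and $F_i\cup\{y\}$ is an $i$-clique for all $y\in R$. A *stronger* condition shrinks $R$ and adds elements of the old $R$ to the $F_i$.

Each $F_i$ can be enlarged. To see this, note that some $x\in R$ has infinitely many $C_i$-successors in $R$, since otherwise a greedy construction contradicts (†). Add $x$ to $F_i$ and shrink $R$ to these successors.

A *requirement* is a pair $(p,\Gamma)$ of a pattern and a Turing functional. A condition *forces it on side $i$* if $A$ passes $(p,\Gamma^{X\oplus G})$ for every infinite $i$-clique $G$ with $F_i\subseteq G\subseteq F_i\cup R$.

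**Claim.** *For every condition and every family of requirements $(p_i,\Gamma_i)_{i\in I}$, some stronger condition forces $(p_i,\Gamma_i)$ on side $i$ for some $i$.*

The Claim implies the proposition. Build a sequence of conditions that treats every family of requirements and enlarges every $F_i$ infinitely often. This produces an infinite $i$-clique $G_i$ for each $i$. If every $G_i$ failed some requirement, the family of these requirements would contradict the construction.

To prove the Claim, fix a condition $((F_i),R)$ and requirements $(p_i,\Gamma_i)$, where $p_i$ has domain $\{0,\dots,r_i\}$. **Assume that the Claim fails for them.**

### Step 2. Threads and good sets

For a nonempty finite set $F$, write $\Gamma_i^F(\vec t\,){\downarrow}$ if $\Gamma_i^{X\oplus F}(\vec t\,)$ halts with running time, oracle queries and value all bounded by $\max F$. For empty $F$ this is false. Such a computation persists when larger elements are added to $F$.

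Let $Q$ be a pattern on $\{0,\dots,N-1\}$, to be chosen in Step 5. Given numbers $t_0,t_1,\dots$, we try to choose nonempty finite sets $S_0<S_1<\dots<S_{N-1}$ inside $R$. Put $u_j=\max S_j$ and $u_{-1}=-1$.

Suppose $j<N$, and suppose $t_0,\dots,t_j$ and $S_0,\dots,S_{j-1}$ are given. The *profile* of an element $y\in R$ with $y>u_{j-1}$ records the truth values of $C_i(x,y)$ for all $i\in I$ and $x\le u_{j-1}$. Let $R_\rho$ be the set of such $y$ with profile $\rho$.

An *$i$-thread* for $\rho$ at step $j$ is a pair $(\vec q,F)$ with these properties:

- **(T1)** $\vec q=(q_0<\dots<q_a)$, with $a\le r_i$ and $q_a=j$, is a copy in $Q$ of $p_i$ restricted to $\{0,\dots,a\}$.
- **(T2)** $F_i\subseteq F\subseteq F_i\cup(R\cap[0,u_{j-1}])$, and $F\cup\{y\}$ is an $i$-clique for $y\in R_\rho$.
- **(T3)** $\Gamma_i^{F\cap[0,u_{q_b}]}(t_{q_0},\dots,t_{q_b}){\downarrow}$ for every $b<a$.

There are finitely many threads, and $((j),F_i)$ is always an $i$-thread. We use the following terms for an $i$-thread $(\vec q,F)$.

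- It is *complete* if $a=r_i$.
- A *continuation* of it is a finite $i$-clique $F'=F\cup E$ with $F<E\subseteq R$ and $\Gamma_i^{F'}(t_{q_0},\dots,t_{q_a}){\downarrow}$.
- A set $Z$ *serves* it if it has a continuation $F'$ with $F'\setminus F\subseteq Z$.
- A number $y$ *crowns* it if it has a continuation $F'<\{y\}$ such that $F'\cup\{y\}$ is an $i$-clique.

A nonempty finite set $S\subseteq R_\rho$ is *good* at step $j$ if the following hold. Here "thread" means an $i$-thread for $\rho$ at step $j$, for any $i\in I$.

- **(G1)** No thread is complete.
- **(G2)** Every element of $S$ crowns every thread.
- **(G3)** For every map $S\to I$, some nonempty fibre serves every thread.

Goodness is decidable from $X\oplus R$. Let $S_j$ be the first good set found by a search over all profiles, if there is one, and put $\Delta(t_0,\dots,t_j)=u_j$. This defines a partial $X\oplus R$-computable function $\Delta$. Once $S_j$ is chosen, threads at step $j$ refer to its profile.

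### Step 3. The search can be completed

Let $Q^+$ be $Q$ with a last vertex $N$, joined to all others in colour $0$. Since $X\oplus R\in\mathcal M$, the function $A$ passes $(Q^+,\Delta)$. Let $j,t_0,\dots,t_j$ witness this. We show that $j=N$.

Suppose $j<N$. Then $S_0,\dots,S_{j-1}$ exist, there is no good set at step $j$, and
$$A\text{ has constant value }Q(b,j)\text{ on }(t_b,u_b]\quad\text{for all }b<j. \tag{4}$$
Choose a profile $\rho$ with $R_\rho$ infinite.

Let $(\vec q,F)$ be an $i$-thread for $\rho$, and let $Z\subseteq R_\rho$ be an infinite set in $\mathcal M$. Replacing $F_i$ by $F$ and $R$ by $Z$ gives a stronger condition. By assumption, it does not force $(p_i,\Gamma_i)$ on side $i$. So there is an infinite $i$-clique $G$ with $F\subseteq G\subseteq F\cup Z$ such that $A$ fails the test $(p_i,\Gamma_i^{X\oplus G})$.

By (T3), for each $b<a$ the value $\Gamma_i^{X\oplus G}(t_{q_0},\dots,t_{q_b})$ exists and is at most $u_{q_b}$. By (4) and (T1), $A$ has value $p_i(b,a)$ on the corresponding interval. So $a,t_{q_0},\dots,t_{q_a}$ satisfy the first clause in the definition of passing, and the second clause must fail. That is, $a<r_i$ and $\Gamma_i^{X\oplus G}(t_{q_0},\dots,t_{q_a})$ is defined.

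A long enough initial segment of $G$ is therefore a continuation, and the next element of $G$ crowns the thread. We have shown:

> (‡) No thread for $\rho$ is complete. Every infinite $Z\subseteq R_\rho$ in $\mathcal M$ serves each thread and contains an element crowning it.

Apply (‡) to the tails of such a set $Z$. It follows that the elements of $Z$ crowning a given thread form an infinite set, and this set lies in $\mathcal M$. Treating the finitely many threads in turn, we get an infinite $Z_0\subseteq R_\rho$ in $\mathcal M$ whose elements crown every thread.

Every nonempty finite $S\subseteq Z_0$ satisfies (G1) and (G2), so it must fail (G3). A map witnessing this failure restricts to such a map on each nonempty subset of $S$. By WKL in $\mathcal M$, there is thus a map $Z_0\to I$ in $\mathcal M$ such that no nonempty finite subset of a fibre serves every thread.

But some fibre is infinite. By (‡) it serves each of the finitely many threads, and hence so does one of its nonempty finite subsets. This contradiction shows that $j=N$.

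We therefore have numbers $t_0,\dots,t_{N-1}$ and good sets $S_0<\dots<S_{N-1}$.

### Step 4. Two impossible configurations

The definitions give a propagation rule. Let $(\vec q,F)$ be an $i$-thread at step $j$ with a continuation $F'\subseteq[0,u_j]$. Let $j'>j$ be such that $\vec q$ followed by $j'$ is a copy of an initial segment of $p_i$. If $F'\cup\{y\}$ is an $i$-clique for some $y\in S_{j'}$, then $((\vec q,j'),F')$ is an $i$-thread at step $j'$.

Let $q_0<\dots<q_{r_i}$ be a copy of $p_i$ in $Q$. Neither of the following can occur.

**(α)** *$C_i$ is transitive, and there are $y_a\in S_{q_a}$ with $C_i(y_a,y_{a+1})$ for all $a<r_i$.*

Start with the thread $((q_0),F_i)$. At step $q_a$, the element $y_a$ crowns the current thread by (G2), through some continuation $F'$. By transitivity, $F'\cup\{y_{a+1}\}$ is an $i$-clique, so the thread propagates to step $q_{a+1}$. We reach a complete thread, contradicting (G1).

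**(β)** *There are sets $Z_a\subseteq S_{q_a}$, each serving every thread at step $q_a$, such that $C_i(x,y)$ holds whenever $a<b$, $x\in Z_a$ and $y\in S_{q_b}$.*

Again start with $((q_0),F_i)$. At step $q_a$, choose a continuation $F'$ whose new elements lie in $Z_a$. Then $F'\subseteq F_i\cup Z_0\cup\dots\cup Z_a$, so $F'\cup\{y\}$ is an $i$-clique for $y\in S_{q_{a+1}}$. The thread propagates and becomes complete, contradicting (G1).

### Step 5. Choosing $Q$

Let $P_0$ consist of the patterns $p_i$ placed one after another, with colour $0$ between them.

*Kind (P).* Take $Q$ from Lemma 2 for $P_0$ and $k=|I|$. Choose $y_j\in S_j$ for each $j$. The relations $\{(a,b):C_i(y_a,y_b)\}$ are transitive and cover the order of $Q$. So for some $i$, a copy of $P_0$ is a chain for the $i$th relation. It contains a copy of $p_i$, which gives (α).

*Kinds (O) and (C).* Take $P$ from Lemma 4 for $P_0$ and $m=n+1$. Take $Q$ from Lemma 3 for $P$.

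For $x\le u_{b-1}$, the value $g(x,y)$ is the same for all $y\in S_b$, since these $y$ have the same profile. Call it $g_b(x)$. For $i\in[n+1]$ define
$$a\sqsubset_ib\iff a<b\text{ and }g_b(w)=i\text{ for some }w\in S_a .$$
Transitivity of colour $i$, applied through such a $w$, gives
$$a\sqsubset_ib,\quad x\le u_{a-1},\quad g_a(x)=i\qquad\Longrightarrow\qquad g_b(x)=i. \tag{5}$$
In particular, each $\sqsubset_i$ is transitive. Let $\pi$ be the copy of $P$ given by Lemma 3.

Suppose alternative (ii) holds, so that we have kind (C). Take a copy $q_0<\dots<q_{r_*}$ of $p_*$ in $\pi$. For $a<r_*$ choose $y_a\in S_{q_a}$ with $g_{q_{a+1}}(y_a)=1$, and choose $y_{r_*}\in S_{q_{r_*}}$ arbitrarily. This gives (α) for the index $*$.

Suppose alternative (i) or (iii) holds. We claim that for every $a\in\pi$ and $x\in S_a$ there is $h(x)\in[n+1]$ such that
$$g_b(x)\ne h(x)\quad\text{for all }b\in\pi\text{ with }b>a. \tag{6}$$
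Under (i), take the index for which $\pi$ is an antichain. Under (iii), one of $i,i'$ works. Otherwise $g_b(x)=i$ and $g_{b'}(x)=i'$ for some $b,b'\in\pi$ above $a$. Since $b\sqsubset_iz$ and $b'\sqsubset_{i'}z$, (5) then gives $i=g_z(x)=i'$, which is false.

By (G3), for each $a\in\pi$ there is $i(a)\in[n+1]$ such that $\{x\in S_a:h(x)=i(a)\}$ serves every thread at step $a$. By the choice of $P$, the map $a\mapsto i(a)$ has a constant value $i$ on some copy of $P_0$, and hence on a copy of $p_i$. By (6), this gives (β).

Every case contradicts Step 4. This proves the Claim and Proposition 8. ∎

## 6. Proofs of Theorem B and its corollaries

**Proof of Theorem B.** Take $c$ and $A$ from Lemma 5, and suppose $A$ is generic over $X$. We check that every $X$-computable instance of a principle in (b) or (c) has a solution computable from some $X\oplus G$ over which $A$ is generic.

- For WKL, this is Lemma 7.
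- For $\mathsf{OT}_{n+1}$, it is kind (O) of Proposition 8.
- For CAC, in the form with one transitive colour, it is kind (C).
- For an instance $f$ of $\mathsf{psRT}^2_k$, let $C_i(x,y)$ mean that $x<y$ and some increasing path from $x$ to $y$ has all its edges of $f$-colour $i$. This family has kind (P). From $f$ and an infinite $i$-clique we compute a solution by concatenating paths.

By the usual bookkeeping, build $\varnothing=X_0\le_TX_1\le_T\cdots$ such that $A$ is generic over each $X_s$, and every instance computable in some $X_s$ has a solution computable in a later one. Let $\mathcal I_n$ be the ideal they generate. It satisfies (b) and (c), and Lemma 6 gives (a). ∎

**Proof of Corollary C.** CAC implies $\mathsf{OT}_2$: it gives an infinite set that either omits colour 1, or is homogeneous for colour 1 and so omits colour 2. The principle $\mathsf{OT}_2$ implies $\mathsf{trRT}^2_2$, and hence ADS. Recolouring $m+1$ as $0$ shows that $\mathsf{OT}_m$ implies $\mathsf{OT}_{m+1}$.

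For strictness, let $1\le n<\infty$, and recolour as $0$ all colours of $c$ above $n$. By (a), every infinite set in $\mathcal I_n$ has pairs of all the colours $0,\dots,n$. So CAC fails in $\mathcal I_1$, and $\mathsf{OT}_n$ fails in $\mathcal I_n$ for $n\ge2$. In each case the failing instance is computable and stable.

On the other hand, $\mathcal I_n$ satisfies WKL, $\mathsf{OT}_{n+1}$ and every $\mathsf{psRT}^2_k$, and hence ADS. ∎

**Proof of Corollary D.** Work in a Turing ideal. Put $s=t-1$ and $r=\lceil m/s\rceil\ge2$.

Suppose $g$ is a counterexample to $\mathsf{OT}_r$. For $l\in[r]$, let $x\preceq_ly$ mean that $x=y$, or that $x<y$ and $g(x,y)=l$. Each $\preceq_l$ is a well-quasi-order. Indeed, a sequence with no good pair is injective, so it computes a $<$-increasing subsequence, whose range omits $l$.

Since $m\le rs$, we can list $m$ of these orders using each at most $s$ times. No pair of the sequence $0,1,2,\dots$ is good for more than $s$ entries of the list. Thus $\mathsf{WQO}(m,t)$ fails.

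Conversely, suppose the well-quasi-orders $\le_1,\dots,\le_m$ and the sequence $(a_x)$ are a counterexample to $\mathsf{WQO}(m,t)$. For nonempty $J\subseteq[m]$, consider the transitive relation
$$R_J=\{(x,y):x<y\text{ and }a_x\le_ia_y\text{ for all }i\in J\}.$$
For an infinite set $H$, let $K(H)$ be the family of those $J$ for which $H$ contains a pair from $R_J$. Choose $H$ in the ideal with $K(H)$ minimal. Then $K(H')=K(H)$ for every infinite $H'\subseteq H$ in the ideal.

The family $K(H)$ contains every singleton, and all its members have size at most $s$. So it has at least $r$ maximal members, say $J_1,\dots,J_r$. Since $R_J\cap R_{J'}=R_{J\cup J'}$, the relations $R_{J_1},\dots,R_{J_r}$ are pairwise disjoint on $H$. Colour the pairs of $H$ in $R_{J_l}$ by $l$, and all others by $0$. No infinite subset of $H$ in the ideal omits a nonzero colour, so $\mathsf{OT}_r$ fails.

This proves the equivalence. Finally, $\mathsf{OT}_r$ implies $\mathsf{OT}_{r'}$ when $r\le r'$. When $2\le r'<r$, the ideal $\mathcal I_{r'}$ satisfies $\mathsf{OT}_r$ but not $\mathsf{OT}_{r'}$. ∎

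**A remaining question.** The proof of Theorem A uses that the colour classes are disjoint. It does not decide whether ADS implies $\mathsf{psRT}^2_3$, where the transitive relations may overlap. That question, raised in [P] and [SY], is not settled here.
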